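\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\md}{\mathrm{d}}
\newcommand{\al}{\alpha}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\olf}{\omega_{\mathrm{LF}}}
\newcommand{\heat}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\torus}{\mathbb{T}}

\begin{document}
\title[Collapsing of the Chern-Ricci flow on OT-manifolds]{A short proof of collapsing for the Chern-Ricci flow on Oeljeklaus-Toma manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
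\subjclass[2020]{53E30, 53C55, 32W20, 32J18}
\keywords{Chern-Ricci flow, Oeljeklaus-Toma manifold, maximum principle, Gromov-Hausdorff convergence}

\begin{abstract}
We give a short proof of Zheng's theorem that, up to a conformal change of the initial metric, the normalized Chern-Ricci flow on an Oeljeklaus-Toma manifold covered by $\h^{m-1}\times\C$ converges exponentially fast and collapses to a flat torus. One application of the maximum principle leads from the decay of the potential to the convergence of the metric. It requires no preliminary bound on the evolving metric or its scalar curvature, and it improves the rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}
The Chern-Ricci flow, due to Gill \cite{gill} and Tosatti and Weinkove \cite{twjdg}, extends the K\"ahler-Ricci flow to Hermitian metrics. On several non-K\"ahler surfaces it is known to collapse at infinite time. Explicit collapsing solutions were found in \cite{twsurf}. Tosatti, Weinkove and Yang \cite{twy} then treated all Gauduchon metrics on elliptic bundles over curves of genus at least two, and Fang, Tosatti, Weinkove and Zheng \cite{ftwz} adapted their estimates to Inoue surfaces.

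Oeljeklaus-Toma (OT-) manifolds \cite{ot} are built from number fields and generalize the Inoue surfaces $S_M$. Zheng \cite{zheng} carried the method of \cite{twy,ftwz} over to the OT-manifolds $M_K$ with universal cover $\h^{m-1}\times\C$, where $\h$ is the upper half plane. Later, Angella and Tosatti \cite{at} removed the conformal change required in \cite{ftwz} for Gauduchon metrics on Inoue surfaces, by a reduction to the theorem of \cite{ftwz}. Left-invariant solutions on OT-manifolds are discussed in \cite{fv}, and an elliptic analogue of the flow in \cite{lss}.

The purpose of this paper is to give a direct proof of the main theorem of \cite{zheng}. Write $z_i=x_i+\mn y_i$ for the coordinates of $\h^{m-1}\times\C$. The semipositive form
$$
\omega_\infty=\al=\mn\sum_{i=1}^{m-1}\frac{\md z_i\wedge\md\ov{z_i}}{4y_i^2}
$$
descends to $M_K$. For Hermitian metrics $\omega=\mn g_{i\ov j}\,\md z_i\wedge\md\ov{z_j}$, the normalized Chern-Ricci flow is
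\begin{equation}\label{crf}
\de_t\omega=-\ric(\omega)-\omega,\qquad \omega|_{t=0}=\omega_0,
\end{equation}
where $\ric(\omega)=-\ddb\log\det g$.

\begin{thm}[{Zheng \cite[Theorem 1.1]{zheng}}]\label{main}
Every conformal class of Hermitian metrics on $M_K$ contains a metric $\olf$ with the following property. If $\rho$ is a smooth real function with $\omega_0=\olf+\ddb\rho>0$, then the solution $\omega(t)$ of \eqref{crf} tends to $\omega_\infty$ uniformly and exponentially fast as $t\to\infty$. Moreover, $(M_K,\omega(t))$ tends in the Gromov-Hausdorff sense to the flat torus $(\torus^{m-1},g_\Lambda)$ defined in \eqref{torus}.
\end{thm}

We choose $\olf$ as in \cite{ftwz,zheng}.

\begin{defn}
A Hermitian metric on $M_K$ is \emph{strongly flat along the leaves} if its lift to $\h^{m-1}\times\C$ satisfies $g_{m\ov m}=c\,y_1\cdots y_{m-1}$ for a constant $c>0$.
\end{defn}

Each conformal class contains such a metric (Lemma \ref{conformal}). The analytic content of Theorem \ref{main} is then the following estimate.

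\begin{thm}\label{estimate}
Suppose that $\olf$ is strongly flat along the leaves and that $\omega(t)$ solves \eqref{crf} with $\omega_0=\olf+\ddb\rho>0$. Put
$$
\ti\omega(t)=e^{-t}\olf+(1-e^{-t})\al,\qquad \delta(t)=\sqrt{1+t}\;e^{-t/6}.
$$
Then there is a constant $C$ such that, for all $t\ge0$,
$$
(1-C\delta)\,\ti\omega\le\omega\le(1+C\delta)\,\ti\omega .
$$
\end{thm}

In \cite[Theorem 3.3]{zheng} the rate is $e^{-\varepsilon t}$ for any $\varepsilon<1/8$. The proof there writes $\omega=\ti\omega+\ddb\varphi$ and starts from the decay of $\varphi$. It bounds $\dot\varphi$, and then shows that $\omega$ and $\ti\omega$ are uniformly equivalent, using the second order estimate with torsion of \cite[Proposition 3.1]{twjdg}. Next, a Schwarz lemma, a gradient estimate and a Laplacian estimate control the scalar curvature. This gives the decay of $\dot\varphi$, and a further maximum principle gives the convergence.

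We keep the decay of $\varphi$ and replace all the later steps by one. The heat operator applied to $\varphi$ produces a trace and the logarithm of a determinant. Instead of estimating these separately, we use their sum
$$
D=\sum_{i=1}^m\left(\lambda_i^{-1}-1+\log\lambda_i\right),
$$
where the $\lambda_i$ are the eigenvalues of $\omega$ with respect to $\ti\omega$. It is nonnegative, it controls $\tr_\omega\ti\omega$, and it is small only when every $\lambda_i$ is close to $1$. A barrier made from $e^t\varphi$ supplies the good term $e^tD$, while our error terms are of size $e^{t/2}(1+D)$. With this much room, a crude computation in coordinates, using the concavity of $\log\det$, is enough. The only result about the flow that we quote is its long time existence, which \cite{zheng} also quotes.

Several ingredients are borrowed. The reference metrics and the bounds in Lemma \ref{reference} are those of \cite{twy,ftwz,zheng}, and the argument for the decay of $\varphi$ goes back to Song and Weinkove \cite{sw}. Exponentially large multiples of $\varphi$ already serve as barriers in \cite{twy}. Absorbing gradient terms by a nonlinear function of the potential is a device of Phong and Sturm \cite{ps}, applied to this flow in \cite{twjdg}. Treating the largest eigenvalue by differentiating twice in a fixed direction is classical, as in Pogorelov's estimate \cite{pog}. The principle that a very small solution has a small Hessian is familiar from Savin's work \cite{savin}, which we do not use.

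\section{Oeljeklaus-Toma manifolds}
Let $m\ge2$, and let $K$ be a number field with $m-1$ real embeddings $\sigma_1,\dots,\sigma_{m-1}$ and exactly two non-real embeddings $\sigma_m$ and $\sigma_{m+1}=\ov{\sigma_m}$. Let $O_K$ be its ring of integers. Fix an admissible group $G$, that is, a group of totally positive units which $u\mapsto(\log\sigma_1(u),\dots,\log\sigma_{m-1}(u))$ maps isomorphically onto a full lattice $\Lambda\subset\R^{m-1}$. The group $G\ltimes O_K$ acts on $\h^{m-1}\times\C$ by
$$
z_i\longmapsto\sigma_i(u)z_i+\sigma_i(a),\qquad 1\le i\le m,\quad u\in G,\quad a\in O_K.
$$
The action is free, properly discontinuous and cocompact \cite{ot}, and $M_K$ is the quotient. We write $\pi$ for the covering map.

The flat torus in Theorem \ref{main} is
\begin{equation}\label{torus}
\torus^{m-1}=\R^{m-1}/\Lambda,\qquad g_\Lambda=\frac12\sum_{i=1}^{m-1}\md s_i^2,
\end{equation}
and the formulas $s_i=\log y_i$ define a smooth surjection $p:M_K\to\torus^{m-1}$. The symmetric tensor associated with $\al$ is
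\begin{equation}\label{alphalength}
\sum_{i=1}^{m-1}\frac{\md x_i^2+\md y_i^2}{2y_i^2}=p^*g_\Lambda+\sum_{i=1}^{m-1}\frac{\md x_i^2}{2y_i^2}.
\end{equation}
It vanishes on the \emph{leaves} $\pi(\{z'\}\times\C)$, $z'\in\h^{m-1}$. The next two lemmas are known (see \cite[Proposition 3.2]{ov} and \cite[Lemma 2.2]{zheng}), and we include their proofs.

\begin{lem}\label{dense}
Each leaf is dense in the fiber of $p$ that contains it.
\end{lem}
\begin{proof}
A fiber is the image under $\pi$ of a set on which $y_1,\dots,y_{m-1}$ are fixed. So it suffices to show that $(\sigma_1,\dots,\sigma_{m-1})(O_K)$ is dense in $\R^{m-1}$. If its closure were a proper subgroup, some nonzero linear form $(c_1,\dots,c_{m-1})$ would take integer values on it. Then $\sum_{i<m}c_i\sigma_i$ would be a $\mathbb{Q}$-linear map $K\to\mathbb{Q}$. As the trace form is nondegenerate, there would be $b\in K$ with
$$
\sum_{i=1}^{m-1}c_i\sigma_i(a)=\mathrm{Tr}_{K/\mathbb{Q}}(ba)=\sum_{i=1}^{m+1}\sigma_i(b)\sigma_i(a)\qquad(a\in K).
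$$
The embeddings are linearly independent over $\C$, so $\sigma_m(b)=0$. Hence $b=0$ and every $c_i=\sigma_i(b)$ vanishes, a contradiction.
\end{proof}

\begin{lem}\label{conformal}
Every Hermitian metric $\omega$ on $M_K$ is conformal to one that is strongly flat along the leaves.
\end{lem}
\begin{proof}
For $u\in G$ we have $\sigma_1(u)\cdots\sigma_{m-1}(u)|\sigma_m(u)|^2=1$. Therefore the positive function $y_1\cdots y_{m-1}/g_{m\ov m}$ descends to $M_K$. Multiply $\omega$ by this function.
\end{proof}

\section{The Chern-Ricci flow on OT-manifolds}
Let $\olf$, $\rho$ and $\ti\omega$ be as in Theorem \ref{estimate}. Fix a compact set $B\subset\h^{m-1}\times\C$ with $\pi(B)=M_K$. All local computations are made at points of $B$, in the coordinates $z_1,\dots,z_m$. Constants $C$ depend only on these data and may change from line to line.

The volume form $\Omega=m\,\al^{m-1}\wedge\olf$ has density proportional to $(y_1\cdots y_{m-1})^{-1}$, so
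$$
\ddb\log\Omega=\al .
$$
By \cite[Theorem 1.2]{twjdg}, the flow $\de_\tau\hat\omega=-\ric(\hat\omega)$ starting at a Hermitian metric $\omega_0$ on a compact complex manifold has a unique smooth solution for as long as $\omega_0-\tau\ric(\omega_0)+\ddb f>0$ for some smooth function $f$. Here $f=\tau\log(\Omega/\omega_0^m)$ turns this form into $\omega_0+\tau\al>0$. Thus the solution $\omega(t)=e^{-t}\hat\omega(e^t-1)$ of \eqref{crf} exists for all $t\ge0$.

Let $\lambda_1\ge\dots\ge\lambda_m>0$ be the eigenvalues of $\omega$ with respect to $\ti\omega$, and set
\begin{equation}\label{Fv}
F=\log\frac{e^t\ti\omega^m}{\Omega},\qquad v=\log\frac{\Omega}{e^t\omega^m}=-F-\sum_{i=1}^m\log\lambda_i .
\end{equation}
Then \eqref{crf} reads
\begin{equation}\label{flowv}
\de_t\omega+\omega=\al-\ddb v .
\end{equation}
Define $\varphi$ by
\begin{equation}\label{cma}
\de_t\varphi+\varphi=-v,\qquad\varphi|_{t=0}=\rho .
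\end{equation}
Since $\de_t\ti\omega+\ti\omega=\al$, the form $\omega-\ti\omega-\ddb\varphi$ is annihilated by $\de_t+1$. It vanishes at $t=0$, so $\omega=\ti\omega+\ddb\varphi$ for all $t$. We write
$$
\Delta=g^{\ov ji}\de_i\de_{\ov j},\qquad \heat=\de_t-\Delta,\qquad |\de f|^2=g^{\ov ji}\de_if\,\de_{\ov j}f .
$$

We begin with the reference metrics. The norms in (ii) are taken by regarding the arrays of partial derivatives as tensors on $\h^{m-1}\times\C$.

\begin{lem}\label{reference}
On $B\times[0,\infty)$ we have
\begin{enumerate}
\item[(i)] $|F|\le Ce^{-t}$;
\item[(ii)] $|\de_t\ti g_{i\ov j}|_{\ti g}+|\de_k\ti g_{i\ov j}|_{\ti g}\le C$ and $|\de_k\de_{\ov\ell}\ti g_{i\ov j}|_{\ti g}\le Ce^{t/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\ti\omega=\al+e^{-t}h$ with $h=\olf-\al$. Since $\al^m=0$, the positive function $e^t\ti\omega^m/\Omega$ equals $1+O(e^{-t})$. This gives (i).

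On $B$ the matrix $(\ti g_{i\ov j})$ is uniformly equivalent to $\mathrm{diag}(1,\dots,1,e^{-t})$. Hence a component with $r$ indices equal to $m$ or $\ov m$ enters the norm with weight comparable to $e^{rt/2}$. The nonzero components of the derivatives of $\al$ have $r=0$. Strong flatness gives $\de_mh_{m\ov m}=0$. So the nonzero components of $h_{i\ov j}$ and $\de_kh_{i\ov j}$ have $r\le2$, and those of $\de_k\de_{\ov\ell}h_{i\ov j}$ have $r\le3$. All these components are bounded on $B$, and $h$ carries the factor $e^{-t}$. This gives (ii).
\end{proof}

The function $\lambda^{-1}-1+\log\lambda$ is positive except for a nondegenerate zero at $\lambda=1$. It tends to infinity at both ends of $(0,\infty)$, and it is at least $\frac1{2\lambda}-1$. Therefore $D=\sum_i(\lambda_i^{-1}-1+\log\lambda_i)$ is nonnegative and satisfies
\begin{gather}
\tr_\omega\ti\omega=\sum_i\lambda_i^{-1}\le2(m+D),\label{Dlarge}\\
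|\lambda_i-1|+|\log\lambda_i|\le C\sqrt D\qquad\text{whenever }D\le1.\label{Dsmall}
\end{gather}
The potential provides a barrier that detects $D$.

\begin{lem}\label{barrier}
For a suitable constant $A$, the function $\psi=e^t\varphi+A(1+t)$ satisfies
$$
1\le\psi\le2A(1+t),\qquad\heat\psi\ge e^tD .
$$
\end{lem}
\begin{proof}
Take $A=1+\sup|\rho|+\sup e^t|F|$, which is finite by Lemma \ref{reference}. By \eqref{Fv} and \eqref{cma},
$$
\de_t(e^t\varphi)=e^tF+e^t\sum_i\log\lambda_i .
$$
At a spatial maximum of $\varphi$ all $\lambda_i\le1$, so the right side is less than $A$. At a spatial minimum all $\lambda_i\ge1$, so it is greater than $-A$. Hence $|e^t\varphi|\le\sup|\rho|+At$, which gives the bounds on $\psi$. Finally, $\Delta\varphi=m-\sum_i\lambda_i^{-1}$, so $\heat\psi=e^tD+e^tF+A\ge e^tD$.
\end{proof}

For a constant vector $\xi\in\C^m\setminus\{0\}$, put $\de_\xi=\xi^k\de_k$, $\varphi_{\xi\ov\xi}=\de_\xi\de_{\ov\xi}\varphi$ and $g_{\xi\ov\xi}=g_{i\ov j}\xi^i\ov{\xi^j}$, and similarly for other $(1,1)$ forms. On the universal cover consider the smooth function
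$$
w_\xi=\frac{\varphi_{\xi\ov\xi}}{\ti g_{\xi\ov\xi}}=\frac{g_{\xi\ov\xi}}{\ti g_{\xi\ov\xi}}-1 .
$$
At each point, $\max_\xi w_\xi=\lambda_1-1$.

\begin{lem}\label{evolution}
Let $w$ be either $v$ or one of the functions $w_\xi$. At the points of $B\times[0,\infty)$ where $w>0$,
$$
\heat w\le Ce^{t/2}(1+w)(1+D)+\frac{|\de w|^2}{w},
$$
with $C$ independent of $\xi$.
\end{lem}
\begin{proof}
We have $\de_tv=-1-\tr_\omega\de_t\omega$. So \eqref{flowv} gives $\heat v=m-1-\tr_\omega\al\le m-1$, which settles the case $w=v$.

Now let $w=w_\xi$ and $a=\ti g_{\xi\ov\xi}$, so that $aw=\varphi_{\xi\ov\xi}$. Applying $\de_\xi\de_{\ov\xi}$ to \eqref{cma}, we get
\begin{align*}
(\de_t+1)\varphi_{\xi\ov\xi}
&=\de_\xi\de_{\ov\xi}\log\det g-\al_{\xi\ov\xi}\\
&=g^{\ov ji}\de_\xi\de_{\ov\xi}g_{i\ov j}-g^{\ov jk}g^{\ov\ell i}\,\de_\xi g_{i\ov j}\,\de_{\ov\xi}g_{k\ov\ell}-\al_{\xi\ov\xi}\\
&\le g^{\ov ji}\de_\xi\de_{\ov\xi}\ti g_{i\ov j}+\Delta\varphi_{\xi\ov\xi},
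\end{align*}
where we discarded two nonpositive terms. Since $\varphi_{\xi\ov\xi}>0$, Lemma \ref{reference}(ii) yields
$$
\heat(aw)\le Ce^{t/2}a\,\tr_\omega\ti\omega .
$$
The same lemma gives
$$
|\de_ta|\le Ca,\qquad|\Delta a|\le Ce^{t/2}a\,\tr_\omega\ti\omega,\qquad|\de a|^2\le Ca^2\,\tr_\omega\ti\omega .
$$
By the product rule and the Cauchy-Schwarz inequality,
\begin{align*}
\heat w&=\frac{\heat(aw)}a-w\frac{\heat a}a+\frac2a\,\mathrm{Re}\big(g^{\ov ji}\de_ia\,\de_{\ov j}w\big)\\
&\le\frac{\heat(aw)}a+w\left(\frac{|\heat a|}a+\frac{|\de a|^2}{a^2}\right)+\frac{|\de w|^2}w .
\end{align*}
The bounds above and \eqref{Dlarge} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{estimate}]
Consider the continuous functions
$$
W=\max(v,\lambda_1-1),\qquad Q=\frac{e^{t/6}\,W}{\sqrt\psi}
$$
on $M_K\times[0,\infty)$. We claim that $Q$ is bounded from above. Let $(q_0,t_0)$ be a maximum point of $Q$ on $M_K\times[0,T]$. We have to bound $Q(q_0,t_0)$ independently of $T$. We may assume that $Q(q_0,t_0)\ge1$ and, by compactness, that $t_0>T_0$, where $T_0>0$ will be chosen independently of $T$.

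Lift $q_0$ to $B$, and choose $w$ among $v$ and the $w_\xi$ so that $w=W$ at $(q_0,t_0)$. Since $w\le W$ everywhere, the function
$$
\frac t6+\log w-\frac12\log\psi,
$$
which is smooth near $(q_0,t_0)$, has a local maximum there among times $t\le t_0$. At this point $\de\psi/\psi=2\,\de w/w$, and Lemmas \ref{barrier} and \ref{evolution} give
\begin{align*}
0&\le\frac16+\frac{\heat w}w+\frac{|\de w|^2}{w^2}-\frac{\heat\psi}{2\psi}-\frac{|\de\psi|^2}{2\psi^2}\\
&=\frac16+\frac1w\left(\heat w-\frac{|\de w|^2}{w}\right)-\frac{\heat\psi}{2\psi}\\
&\le\frac16+Ce^{t/2}\left(1+\frac1w\right)(1+D)-\frac{e^tD}{2\psi}.
\end{align*}
Since $Q\ge1$ and $\psi\ge1$, we have $1/w\le e^{t/6}$. Hence, at $(q_0,t_0)$,
$$
D\le C_1\psi e^{-t/3}(1+D),
$$
with $C_1$ independent of $T$ and $T_0$. As $\psi\le2A(1+t)$, we can fix $T_0$ so that $C_1\psi e^{-t/3}\le\frac12$ for $t\ge T_0$. Then $D\le2C_1\psi e^{-t/3}\le1$ at $(q_0,t_0)$. By \eqref{Dsmall}, \eqref{Fv} and Lemma \ref{reference}(i), at that point
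$$
W\le C\sqrt D+|F|\le C\sqrt\psi\,e^{-t/6}.
$$
Thus $Q(q_0,t_0)\le C$, and the claim is proved.

It follows that $W\le C\delta$ everywhere. Therefore
$$
\log\lambda_i\le\lambda_i-1\le C\delta\quad\text{for all }i,\qquad\sum_i\log\lambda_i=-v-F\ge-C\delta .
$$
Together these give $\lambda_i-1\ge\log\lambda_i\ge-mC\delta$ for all $i$, which is the lower bound.
\end{proof}

It remains to identify the limit space. The comparison paths below are of the kind used in \cite{twsurf,ftwz,zheng}.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\olf$ from Lemma \ref{conformal}. Since $\ti\omega\le C\omega_0$ and $\ti\omega-\al=e^{-t}(\olf-\al)$, Theorem \ref{estimate} gives
\begin{equation}\label{uniform}
\|\omega(t)-\omega_\infty\|_{C^0(M_K,\,\omega_0)}\le C\sqrt{1+t}\;e^{-t/6}.
\end{equation}
This is the first assertion.

Let $d_t$ and $d$ be the distance functions of $\omega(t)$ and $g_\Lambda$, and put $d_\infty(q,q')=d(p(q),p(q'))$. Since $p$ is surjective, the Gromov-Hausdorff distance between $(M_K,d_t)$ and $(\torus^{m-1},d)$ is at most $\sup|d_t-d_\infty|$. Since $\omega(t)\le C\omega_0$, the functions $d_t$ are equicontinuous on the compact space $M_K\times M_K$, and $d_\infty$ is continuous. So it suffices to prove that $d_t\to d_\infty$ pointwise on a dense set of pairs.

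By Theorem \ref{estimate}, $\omega(t)\ge(1-C\delta)(1-e^{-t})\al$ for large $t$. Projecting curves by $p$ and using \eqref{alphalength}, we get $\liminf_{t\to\infty}d_t\ge d_\infty$ at every pair.

Conversely, let $q=\pi(z)$ and $q'$ be given, and let $\theta\in\R^{m-1}$ be a shortest vector with $p(q')=p(q)+\theta$. Starting at $z$, move $y_i$ to $e^{\tau\theta_i}y_i$ for $i<m$ and $0\le\tau\le1$, keeping the other coordinates fixed. By \eqref{alphalength}, this gives a path in $M_K$ of $\al$-length $d_\infty(q,q')$, ending in the fiber of $q'$. By Lemma \ref{dense}, we can continue it inside a leaf, adding no $\al$-length, to a point $q''$ of that fiber as close to $q'$ as we wish. By \eqref{uniform}, the $\omega(t)$-length of this fixed path tends to its $\al$-length. Hence
$$
\limsup_{t\to\infty}d_t(q,q'')\le d_\infty(q,q')=d_\infty(q,q'').
$$
The pairs $(q,q'')$ obtained in this way are dense, which completes the proof.
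\end{proof}

\end{document}
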